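\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{{\bf X}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{The Marchenko-Pastur law for deterministic sets of codewords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xia and Xiong, extending work of Babadi and Tarokh, proved the Marchenko-Pastur law for independently sampled codewords of a linear code with dual distance at least 5. We show that for Reed-Solomon codes the sampling can be replaced by a fixed formula. For an explicit class of integer polynomials $f$, including $x^3y+xy^3$, the first $m$ rows of the matrix $\big(e^{2\pi\sqrt{-1}f(x,y)/p}\big)$ obey the Marchenko-Pastur law as the prime $p$ grows, at every aspect ratio $m/p\to\rho\in(0,1]$. We also obtain deterministic Marchenko-Pastur and semicircle laws with binary and more general entries, arbitrary variance profiles, and asymptotic freeness. The main step is an asymptotic formula for cyclic exponential sums in any number of variables, whose main term counts non-crossing pairings.
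\end{abstract}

\section{Introduction}\label{sec-intro}

Sequences from algebraic codes are used in communication as deterministic substitutes for random sequences. One test of their joint behavior, known as group randomness, is whether a matrix with these sequences as rows has the spectrum of a matrix with independent entries. We first fix some notation.

The \emph{spectral measure} of a Hermitian matrix is the uniform probability measure on its eigenvalues, counted with multiplicity. For $0<\rho\le1$, the Marchenko-Pastur measure $\mu_{\MP}$ has density
\[\frac{1}{2\pi\rho z}\sqrt{(z_+-z)(z-z_-)}\;1_{(z_-\le z\le z_+)},\qquad z_\pm=(1\pm\sqrt\rho)^2,\]
and $M_{\MP}$ denotes its distribution function. It is the limiting spectral measure of $\frac1n{\bf\Phi}{\bf\Phi}^*$ when ${\bf\Phi}$ is an $m\times n$ matrix of i.i.d.\ entries with mean 0 and variance 1, and $m/n\to\rho$.

Babadi and Tarokh \cite{BT} formed ${\bf\Phi}$ from independent, uniformly distributed codewords of a binary linear code, and showed that the spectrum is close to $\mu_{\MP}$ if the dual distance is large. Xia and Xiong \cite{XX} proved that dual distance 5 is enough, over any finite field, which accounts for the behavior of Gold sequences. Chan, Tarokh and Xiong \cite{CTX} later obtained the rate $n^{-1/4+o(1)}$.

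These results need at least of order $n\log n$ random bits to select the rows, and they say nothing about any particular selection. It is natural to ask whether one can write down codewords that obey the Marchenko-Pastur law. Soloveychik, Xiang and Tarokh \cite{SXT} reached the aspect ratio $\rho=1$ with circulant matrices built from $m$-sequences, and left general ratios for future work. Adhikari, Lemm and Yau \cite{ALY} proved the law for matrices with quadratic phases and one random parameter in each row. They point out that without these parameters one needs a much more precise understanding of the exponential sums involved; see also \cite{CL}.

In this paper we evaluate such sums over prime fields. Let $p$ be a prime and $e_p(z)=\exp(2\pi\sqrt{-1}\,z/p)$. For $f\in\Z[x,y]$ and $m\le p$, put
\[{\bf\Phi}_f=\big(e_p(f(x,y))\big)_{1\le x\le m,\ 1\le y\le p}.\]
The rows come from the codewords $y\mapsto f(x,y)$ of a Reed-Solomon code of length $p$. Let $M_f$ be the distribution function of the spectral measure of $\frac1p{\bf\Phi}_f{\bf\Phi}_f^*$.

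\begin{thm}\label{thm1}
Let $a\ge3$ and $b\ge2$. Suppose that $f\in\Z[x,y]$ satisfies
\[\frac{\partial^2f}{\partial x\,\partial y}=\alpha x^{a-1}+\beta y^{b-1}+\sum_{\frac{i}{a-1}+\frac{j}{b-1}<1}c_{ij}x^iy^j,\qquad\alpha\beta\ne0.\]
If $p\to\infty$ through the primes and $m/p\to\rho\in(0,1]$, then
\[\sup_{z\in\R}|M_f(z)-M_{\MP}(z)|\longrightarrow0.\]
\end{thm}

The method is not limited to the function $e_p$. Let $H:[0,1]^3\to\CC$ be a bounded Borel function, continuous almost everywhere, with $\int_0^1H(r,s,\xi)\,\ud\xi=0$ for all $r,s$. Writing $\{\cdot\}$ for the fractional part, define
\[\bX_H(f)=\frac1{\sqrt p}\left(H\Big(\frac xp,\frac yp,\Big\{\frac{f(x,y)}p\Big\}\Big)\right)_{1\le x,y\le p}.\]
Let $\bX_H$ be the same matrix with the fractional parts replaced by independent uniform variables $\xi_{xy}\in[0,1]$. The expected spectral measure of $\bX_H\bX_H^*$ has a weak limit $\mu_H$, as our proof will also show. Put
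\[f^\circ(x,y)=x^5+y^5+x^3y+xy^3.\]

\begin{thm}\label{thm2}
For every such $H$, the spectral measure of $\bX_H(f_p)\bX_H(f_p)^*$ converges weakly to $\mu_H$ in each of the following cases.
\begin{itemize}
\item[(i)] $f_p=\lambda_pf^\circ$, where the integers $\lambda_p$ satisfy $\lambda_p\to\infty$ and $\lambda_p=p^{o(1)}$; for example, $\lambda_p=\lfloor\log p\rfloor$.
\item[(ii)] $f_p$ is uniformly distributed among the polynomials of degree at most $d$ in $\F_p[x,y]$, where $d\ge4$ is fixed. In this case the convergence is in probability.
\end{itemize}
\end{thm}

\begin{thm}\label{thm3}
Let $G:[0,1]\to\R$ be a bounded Borel function, continuous almost everywhere, with $\int G=0$ and $\int G^2=1$. The spectral measure of the symmetric matrix $p^{-1/2}\big(G(\{f^\circ(x,y)/p\})\big)$ converges weakly to the semicircle law on $[-2,2]$. Moreover, the matrices $p^{-1/2}\big(e_p(tf^\circ(x,y))\big)$, $t=1,2,\ldots$, converge in joint $*$-moments to a free circular family.
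\end{thm}

\subsection{Discussion of the Main Theorems}

For $f=x^3y+xy^3$, the rows in Theorem \ref{thm1} lie in the Reed-Solomon code of dimension 4, whose dual distance is 5. They have the shape $Ay^3+By$ of Gold codewords, with $(A,B)=(x,x^3)$. For $f=x^3y+xy^2$ they are quadratic phases, so we settle a finite field analogue of the deterministic problem in \cite{ALY}. Some condition on $f$ is needed, since $f=xy$ gives orthogonal rows.

In Theorem \ref{thm2}(i) we may take $H=1_{(r\le\rho)}\,\mathrm{sign}(\frac12-\xi)$. This gives explicit $\pm1$ matrices that obey the Marchenko-Pastur law with any prescribed ratio $\rho$. Other choices of $H$ give band matrices, triangular matrices and general variance profiles. Part (ii) shows that this behavior is typical in every degree $d\ge4$, and uses only $O(\log p)$ random bits. The freeness in Theorem \ref{thm3} also determines the singular value distribution of products, which was studied for random codewords in \cite{BT2}.

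The closest deterministic results that we know use a group symmetry. Circulant matrices and abelian Cayley graphs are diagonalized by characters, so their eigenvalues are one-variable exponential sums to which equidistribution theorems of Deligne and Katz apply. This is the approach of Forey, Fres\'an, Kowalski and Wigderson \cite{FFKW}, and of Chan's treatment \cite{Chan} of the matrices in \cite{SXT}. No such diagonalization is available here. Cyclic character sums also occur in Kunisky's work on subgraphs of Paley graphs \cite{Kun}, and a Marchenko-Pastur limit for sample covariance matrices built from Kloosterman sums is given in \cite{JLX}. Matrices with random-like moments can also be found by search algorithms \cite{WLZ}, which do not give a formula.

Our proof requires large characteristic, so it does not cover the binary Gold codes themselves. It gives an error $O(p^{-1/2})$ in each fixed moment with trigonometric weights, but no rate for the distribution function and no information on extreme eigenvalues.

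We use the method of moments. Section \ref{sec-moment} reduces each moment to the cohomology of a complex polynomial with a non-isolated critical locus, and Section \ref{sec-proof} deduces the three theorems. The analysis of the critical locus, which is the main new part, is given in Section \ref{sec-crit}. It borrows the passage from a twisted de Rham complex to a Koszul complex (see \cite{Sab}) and Klein's ping-pong argument, which Bullett and Penrose \cite{BP} applied to correspondences. The local calculation was suggested by the Temperley-Lieb structure of dihedral Soergel bimodules \cite{Eli}, although that theory is not used.

\section{Estimate of the moments}\label{sec-moment}

\subsection{Problem setting up}

Fix $N\ge1$, nonzero integers $t_0,\ldots,t_{N-1}$ and integers $k_0,\ldots,k_{N-1}$. The variables $z_0,\ldots,z_{N-1}$ are indexed modulo $N$. For a polynomial $f(x,y)$ define
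\[F_f=\sum_{i\text{ even}}t_if(z_i,z_{i+1})+\sum_{i\text{ odd}}t_if(z_{i+1},z_i),\qquad L=\sum_ik_iz_i,\]
where $0\le i<N$. We allow $N$ to be odd only when $f$ is symmetric. The moments of our matrices are combinations of the sums
\[S(f)=\sum_{z\in\F_p^N}e_p\big(F_f(z)+L(z)\big).\]

A non-crossing pairing $\pi$ of $\{0,\ldots,N-1\}$ is \emph{admissible} if $t_i=-t_j$ for all $\{i,j\}\in\pi$. Put
\[\Lambda_\pi=\{z:\ z_i=z_{j+1}\text{ and }z_{i+1}=z_j\text{ for all }\{i,j\}\in\pi\}.\]
Gluing the sides of an $N$-gon according to $\pi$ produces a tree, which we root at the vertex carrying $z_0$. The space $\Lambda_\pi$ has one free coordinate for each vertex of this tree, so $\dim\Lambda_\pi=N/2+1$. Paired indices have opposite parity, hence $F_f$ vanishes on $\Lambda_\pi$ when $\pi$ is admissible. Let $\Gamma$ be the set of admissible $\pi$ for which $L$ also vanishes on $\Lambda_\pi$ (over $\CC$). It is empty when $N$ is odd.

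\begin{thm}\label{thm-moment}
We have
\begin{equation}\label{eq-moment}
S(f)=|\Gamma|\,p^{N/2+1}+O\big(p^{(N+1)/2}\big)
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] $f$ is as in Theorem \ref{thm1}, $N$ is even, $t_i=(-1)^i$, and $k_i=0$ for odd $i$.
\item[(b)] $f=f^\circ$ and $L=0$.
\item[(c)] $f=\lambda f^\circ$ with $\lambda\in\F_p$ and $Q(\lambda)\ne0$.
\item[(d)] $N$ is even, $d\ge4$, and $f\in\F_p[x,y]$ has degree at most $d$ and satisfies $Q(f)\ne0$.
\end{itemize}
In (c) and (d), $Q$ is a suitable nonzero integer polynomial in $\lambda$ or in the coefficients of $f$. Both $Q$ and the implied constant depend only on $N$, the $t_i$ and $k_i$, and on $f$ in (a) or $d$ in (d).
\end{thm}

For $N=1$ this is trivial. For $N=2$ we have $F_f=(t_0+t_1)f(z_0,z_1)$, and the result follows from orthogonality if $t_0+t_1=0$ and from Weil's bound otherwise. From now on $N\ge3$.

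\subsection{Reduction to the complex numbers}

Let $\Lambda=\bigcup_{\pi\in\Gamma}\Lambda_\pi$, and let $U$ be its complement in affine $N$-space.

\begin{defin}
Let $F\in\CC[z_0,\ldots,z_{N-1}]$ be non-constant and vanish on $\Lambda$, and let $Y=F^{-1}(c)\subset U$ be a general fiber. We call $F$ \emph{good} if
\[H^j(\CC^N,Y)=0\ \ (j<N-2),\qquad\dim H^{N-2}(\CC^N,Y)\le|\Gamma|,\qquad H^{N-3}(U,Y)=0.\]
Here we use singular cohomology with complex coefficients.
\end{defin}

The comparison in the next proof follows Katz \cite{Katz}. For the standard facts on \'etale cohomology see \cite{SGA}.

\begin{lemma}\label{lem-comp}
Let $R=\Z[c_1,\ldots,c_r]$ with $r\ge0$, and let $F\in R[z]$ vanish on $\Lambda$. There is a nonzero $Q\in R$ with the following property. If $F$ is good at some point of $\CC^r$ where $Q\ne0$, then
\[\sum_{z\in\F_p^N}e_p(F(z))=|\Gamma|\,p^{N/2+1}+O\big(p^{(N+1)/2}\big)\]
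uniformly over all $p$ and all points of $\F_p^r$ where $Q\ne0$.
\end{lemma}

\begin{proof}
Fix a prime $\ell$, let $W$ be $\A^N$ or $U$, and let $\cF^i=R^i(F|_W)_!\Ql$. By constructibility we may choose $Q$, divisible by $\ell$, so that over $R[1/Q]$ each $\cF^i$ is lisse outside a divisor of $\A^1$ that is finite \'etale over the base, and the compactly supported direct images of $\cF^i$ on the base are lisse. Then the generic rank $r_i$ of $\cF^i$ and the numbers
\[s_i=\dim H^0_c(\A^1,\cF^i),\qquad\chi_i=\chi_c(\A^1,\cF^i)\]
are the same on all geometric fibers. As the base has generic characteristic zero, Abhyankar's lemma shows that $\cF^i$ is tamely ramified on every fiber.

In characteristic $p$, let $\cL$ be the Artin-Schreier sheaf of $e_p$. It has Swan conductor 1 at infinity. Hence $\cF^i\otimes\cL$ has $H_c^2=0$, has $H^0_c$ of dimension $s_i$, and has Euler characteristic $\chi_i-r_i$ by the Grothendieck-Ogg-Shafarevich formula. The Leray spectral sequence gives
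\[\dim H^i_c(W,F^*\cL)=s_i+s_{i-1}+r_{i-1}-\chi_{i-1}.\]
Over $\CC$, replace $\cL$ by $Rj_*\Ql$, where $j$ is the inclusion of the complement of a general point $c$. The same three facts hold, by the Gysin sequence and the surjectivity of $\cF^i_c(-1)\to H^2_c(\A^1,\cF^i)$. By Poincar\'e duality, $H^i_c(W,F^*Rj_*\Ql)$ has the dimension of $H^{2N-i}(W,Y)$. Therefore
\[\dim H^i_c(W_{\overline\F_p},F^*\cL)=\dim H^{2N-i}(W(\CC),Y).\]

If $F$ is good, then $H^i_c(\A^N,F^*\cL)$ vanishes for $i>N+2$ and has dimension at most $|\Gamma|$ for $i=N+2$. Also $H_c^{N+3}(U,F^*\cL)=0$. So the restriction map
\[H^{N+2}_c(\A^N,F^*\cL)\longrightarrow H^{N+2}_c(\Lambda,\Ql)\]
is surjective. Its target has dimension $|\Gamma|$, and Frobenius acts there as $p^{N/2+1}$. The map is thus an isomorphism, and it supplies the main term in the Grothendieck trace formula. By Deligne's theorem \cite{Del}, the Frobenius eigenvalues on $H_c^i$ have modulus at most $p^{i/2}$. The groups with $i\le N+1$ have bounded dimension and give the error term.
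\end{proof}

\subsection{Proof of Theorem \ref{thm-moment}}

Let $T=\max_i|t_i|$ and
\begin{equation}\label{eq-K}
K(x,y)=\frac{x^ay}{a}+\frac{xy^b}{b}+V(x)+V(y),
\end{equation}
where $V$ is a polynomial. We allow $L$ to have complex coefficients and consider two situations.
\begin{itemize}
\item[(I)] $a\ge3$, $b\ge2$, $V=0$, $N$ is even, $t_i=(-1)^i$, and $L$ involves only variables of even index.
\item[(II)] $a=b\ge3$, and $|V'(z)|>4T|z|^b$ for all large $|z|$.
\end{itemize}
The following result is proved in Section \ref{sec-crit}.

\begin{prop}\label{prop-good}
Assume (I) or (II). Let $K_1$ be a $\CC[\eps]$-linear combination of monomials $x^iy^j$ such that $ij=0$ or $(i,j)$ lies in the closed triangle with vertices $(1,1)$, $(a,1)$, $(1,b)$. If $N$ is odd, let $K_1=0$. Put $F_\eps=F_{K+\eps K_1}$, and let $\nu\ge1$ be an integer. Then $F_\eps+\eps^\nu L$ is good for all sufficiently small $\eps\in\CC$ outside a countable set.
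\end{prop}

Goodness is unchanged if we multiply a polynomial by a nonzero constant, or make a linear substitution preserving each $\Lambda_\pi$. In each case of Theorem \ref{thm-moment} it remains to check the hypothesis of Lemma \ref{lem-comp}.

(a) The terms of $f$ that involve only one variable cancel in $F_f$, so we discard them. Choose $\lambda,\mu\in\CC$ with $\alpha\lambda^a\mu=\beta\lambda\mu^b=1$. Multiply the even variables by $\lambda\eps^{1-b}$, the odd variables by $\mu\eps^{1-a}$, and the whole polynomial by $\eps^{ab-1}$. The monomial $x^iy^j$ acquires the power of $\eps$ with exponent
\[(a-1)(b-1)-(i-1)(b-1)-(j-1)(a-1),\]
which is zero for the two leading monomials and positive for the others. So $F_f+L$ becomes $F_\eps+\eps^{b(a-1)}\lambda L$ in situation (I). Hence $F_f+L$ is good, and we take $R=\Z$.

(b), (c) The polynomial $K=f^\circ/3$ satisfies (II) for every $T$. Take $K_1=0$ and $\nu=1$. For $L=0$ we find that $F_{f^\circ}$ is good. In general $\lambda F_{f^\circ}+L$ is good for infinitely many $\lambda=1/(3\eps)$, and hence for one with $Q(\lambda)\ne0$.

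(d) Take $a=b=d-1$ and $V=5Tz^d$. Let $Q$ be given by Lemma \ref{lem-comp} for the family of all $f$ of degree at most $d$, and choose $K_1\in\CC[x,y]$ of degree at most $d$ with $Q(K_1)\ne0$. For $f=\eps^{-1}K+K_1$ we have $F_f+L=\eps^{-1}(F_\eps+\eps L)$, and $Q(f)\ne0$ for all but finitely many $\eps$. This completes the proof. \hfill$\square$

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec-proof}

\subsection{Some lemmas}

\begin{lemma}\label{lem-random}
In $S(f)$, replace $f(x,y)/p$ by independent uniform variables $\xi_{xy}\in[0,1]$, or in the symmetric case by such variables subject to $\xi_{xy}=\xi_{yx}$. The expectation of the resulting sum satisfies (\ref{eq-moment}).
\end{lemma}

\begin{proof}
This is the usual count of double trees \cite{BS}. Regard $z$ as a closed path, distinguishing row and column vertices in the non-symmetric case. Its contribution vanishes unless each edge is used at least twice, so it has at most $N/2+1$ vertices. Paths with fewer vertices contribute $O(p^{(N+1)/2})$. The others are the injective labelings of the trees of non-crossing pairings $\pi$. Each contributes $e_p(L(z))$ if $\pi$ is admissible and $0$ otherwise. Adding the non-injective labelings costs $O(p^{N/2})$, and orthogonality gives the main term.
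\end{proof}

Let $\delta$ be the bounded Lipschitz metric on probability measures on $\R$. It is complete and metrizes weak convergence. Let $\sigma(\bX)$ be the uniform measure on the singular values of $\bX$.

\begin{lemma}\label{lem-approx}
Let $f=f_p$ be as in one of the three theorems, with the coefficient of $xy^{d-1}$ nonzero in Theorem \ref{thm2}(ii). If $H$ and $H'$ are bounded, Borel and continuous almost everywhere, then
\[\limsup_{p\to\infty}\delta\big(\sigma(\bX_H(f)),\sigma(\bX_{H'}(f))\big)\le\|H-H'\|_{L^2}.\]
The same holds for the expected measures of the random model, and for eigenvalues in place of singular values if the matrices are Hermitian.
\end{lemma}

\begin{proof}
By the Hoffman-Wielandt inequality and its version for singular values \cite{BS}, the square of the distance is at most the mean of $|H-H'|^2$ over the points $(x/p,y/p,\{f(x,y)/p\})$. For all but $O(1)$ values of $x$, the polynomial $f(x,\cdot)$ has degree at least 2 modulo $p$. So these points are equidistributed in $[0,1]^3$, by Weil's bound and Weyl's criterion. In the random model we take expectations.
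\end{proof}

\subsection{Proof of the theorems}

Suppose first that $H$ is a trigonometric polynomial whose frequencies in $\xi$ are all nonzero. Expanding the trace shows that
\[\frac1p\,\mathrm{Tr}\big(\bX_H(f)\bX_H(f)^*\big)^l\]
is a fixed linear combination of sums $p^{-l-1}S(f)$ with $N=2l$. Whenever (\ref{eq-moment}) holds for these sums, Lemma \ref{lem-random} shows that this moment and the expected moment of the random model converge to the same limit. The limit is $O(C^l)$ because $|\Gamma|\le4^l$. So the moments determine a measure, and both spectral measures converge to it.

A general $H$ is an $L^2$ limit of its Fourier partial sums, which are trigonometric polynomials of this kind. Lemma \ref{lem-approx} then shows that $\mu_H$ exists and is the limit for both models. It remains to see that Theorem \ref{thm-moment} covers the sums that occur.

In Theorem \ref{thm2}(i), each fixed $Q$ satisfies $0<|Q(\lambda_p)|<p$ for large $p$, so case (c) applies. In Theorem \ref{thm2}(ii), the probability that $Q(f_p)=0$ is $O(1/p)$. Any given accuracy involves only finitely many $Q$, so case (d) gives convergence in probability.

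For Theorem \ref{thm1} take $H=1_{(r\le\rho)}\exp(2\pi\sqrt{-1}\,\xi)$. Its partial sums do not depend on $s$ and have only the frequency 1 in $\xi$, so case (a) applies. The classical Marchenko-Pastur theorem gives $\mu_H=(1-\rho)\delta_0+\rho\mu_{\MP}$. Delete the zero rows; the difference of $o(p)$ rows between $m$ and $\lfloor\rho p\rfloor$ does not affect the limit. The convergence of $M_f$ is uniform because $M_{\MP}$ is continuous.

For Theorem \ref{thm3} take $H=G(\xi)$, and argue in the same way with the traces of $\bX_H(f^\circ)^N$, case (b) and Wigner's theorem. Finally, the adjoint of $\big(e_p(tf^\circ)\big)$ is $\big(e_p(-tf^\circ)\big)$. By case (b), each joint $*$-moment tends to the number of admissible non-crossing pairings, which is the corresponding moment of a free circular family. \hfill$\square$

\section{The analysis of the critical locus}\label{sec-crit}

We now prove Proposition \ref{prop-good}. Everything in this section is over $\CC$. Let $g_i=\partial F_0/\partial z_i$, where $F_0=F_K$, and define
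\[Z=\{g_0=\cdots=g_{N-1}=0\}\ \subset\ \cP=\{g_1=\cdots=g_{N-2}=0\}.\]

\subsection{Critical points as closed walks}

In situation (I) a coordinate has type $x$ or type $y$, according as its index is even or odd, and adjacent coordinates have opposite types. In situation (II) there is only one type. For adjacent coordinates $z,u$ we write
\[K'(z,u)=z^{a-1}u+\frac{u^b}b+V'(z),\qquad D(z,u)=z^{a-1}+u^{b-1},\]
and define their \emph{sizes} to be $\|z\|=|z|^{a-1}$ and $\|u\|=|u|^{b-1}$. Here and below $a$ and $b$ are interchanged if $z$ has type $y$. Thus $K'$ is the derivative of $K$ in $z$, and $D=\partial K'/\partial u$ is symmetric.

\begin{defin}
A \emph{state} is a pair $(z,\zeta)$ of a coordinate and a complex number; its size is $\|z\|$. An \emph{edge} of \emph{color} $t$ is a triple $e=(z,u;t)$. It leads from the state $(z,-tK'(z,u))$ to the state $(u,tK'(u,z))$. In (I), $t=1$ if $z$ has type $x$ and $t=-1$ otherwise. In (II), $t$ is any integer with $0<|t|\le T$. The \emph{reverse} of $e$ is $\bar e=(u,z;-t)$. The edge $e$ is a \emph{fold} if $D(e):=D(z,u)=0$.
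\end{defin}

The edges of a given color leaving a given state correspond to the roots $u$ of a polynomial of degree $b$, and folds correspond to multiple roots. Since
\[g_i=t_{i-1}K'(z_i,z_{i-1})+t_iK'(z_i,z_{i+1}),\]
the points of $Z$ are the closed walks with edges $e_i=(z_i,z_{i+1};t_i)$. A walk is \emph{reduced} if no edge is followed by its reverse. Canceling such pairs gives the reduced form of a walk, and the walk is \emph{contractible} if this form is empty.

\begin{lemma}\label{lem-ping}
There is $R_0>0$ such that, from any state of size at least $R_0$, at most one edge leads to a state of equal or smaller size. Consequently:
\begin{itemize}
\item[(i)] a closed walk is contractible if each of its edges has an endpoint of size at least $R_0$;
\item[(ii)] if a fold $e_*$ has endpoints of size greater than $R_0$, then its connected component is a tree, all of whose states have size greater than $R_0$, and whose only folds are $e_*$ and $\bar e_*$.
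\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $tK'(z,u)=t'K'(z,u')$ with $z\ne0$ and $\|u\|,\|u'\|\le\|z\|$. If $t\ne t'$, we are in (II) and $|V'(z)|\le4T|z|^b$, which is false for large $z$. If $t=t'$ and $u\ne u'$, then the mean of $1+w^{b-1}/z^{a-1}$ over $w$ in the segment $[u,u']$ is zero. But this function has positive real part in the interior of the segment. This proves the first assertion.

For (i), suppose that the cyclically reduced form of the walk is nonempty. At a state of largest size, the outgoing edge and the reverse of the incoming edge are distinct, and neither increases the size. This is a contradiction.

For (ii), note that the endpoints of a fold have equal size. By induction, a reduced walk that begins with $e_*$ or $\bar e_*$ strictly increases the size at every later step.
\end{proof}

A walk is \emph{regular} if it has colors $t_0,\ldots,t_{N-1}$, is contractible, and contains no fold. Its \emph{height} $h_w(j)$, for $0\le j\le N$, is the length of the reduced form of its first $j$ steps. For a non-crossing pairing $\pi$, let $h_\pi(j)$ be the number of pairs $\{i,i'\}\in\pi$ with $i<j\le i'$. The map $\pi\mapsto h_\pi$ is the usual bijection onto Dyck paths, which we order pointwise. A regular walk $w$ has $h_w=h_\pi$ for an admissible $\pi$, and then $w\in\Lambda_\pi$. Moreover, for admissible $\pi'$,
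\begin{equation}\label{eq-tri}
w\in\Lambda_{\pi'}\quad\Longrightarrow\quad h_w\le h_{\pi'},
\end{equation}
because the steps paired by $\pi'$ cancel.

Call a state \emph{$r$-generic} if no walk of length at most $r$ from it contains a fold. The source and target maps from edges to states are finite, so the other states lie on an algebraic curve. In particular the $r$-generic states of a given type form a connected set. Starting from a $2N$-generic state, we can build a regular walk of height $h_\pi$ for any admissible $\pi$: at an ascending step choose any edge of the required color that does not cancel, and at a descending step take the edge that does.

Simple roots vary holomorphically. So a walk without folds deforms uniquely with any one of its states, and its pattern of cancellations does not change. Thus the regular walks form a smooth surface, open in both $Z$ and $\cP$, on which the height is locally constant.

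For admissible $\pi$, let $\varphi_1,\ldots,\varphi_{N/2-1}$ be linear forms defining $\Lambda_\pi$. Since $F_\eps$ vanishes there, we can write
\begin{equation}\label{eq-morse}
F_\eps=\sum_j\varphi_j\psi_j,\qquad\psi_j\in\CC[\eps][z].
\end{equation}
Let $\Delta=\det(\partial g_i/\partial z_j)_{1\le i,j\le N-2}$.

\begin{lemma}\label{lem-hess}
On regular walks, $\Delta\,D(e_{N-1})^2$ is a nonzero constant multiple of $\prod_{i=0}^{N-1}D(e_i)$. At a regular walk $w\in\Lambda_\pi$ and at $\eps=0$, the functions $\varphi_j,\psi_j$ vanish and have independent differentials.
\end{lemma}

\begin{proof}
Vary $z_1$ in $\cP$ with $z_0$ fixed. The equations $\ud g_i=0$ for $1\le i\le N-2$ form the three-term recurrence for a tridiagonal determinant, so
\[\frac{\partial z_{N-1}}{\partial z_1}=\pm\frac{\Delta}{\prod_{i=1}^{N-2}t_iD(e_i)}.\]
The walk stays closed, so $\ud g_0=0$ shows that this derivative also equals $-t_0D(e_0)/(t_{N-1}D(e_{N-1}))$. This proves the first claim. At $w$ we have $\varphi_j=0$ and $0=\ud F_0=\sum\psi_j\ud\varphi_j$, so $\psi_j=0$. The Hessian is then $2\sum\ud\varphi_j\,\ud\psi_j$, and it has rank at least $N-2$ because $\Delta\ne0$.
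\end{proof}

\subsection{From cohomology to functions on walks}

We use the theorem of Dimca and Saito \cite{DS}: \emph{if $F$ is a non-constant polynomial on $\CC^N$ with general fiber $Y$, then the $j$-th cohomology of the complex of polynomial differential forms with differential $\ud+\ud F\wedge$ is isomorphic to $\widetilde H^{j-1}(Y)=H^j(\CC^N,Y)$.}

\begin{lemma}\label{lem-symbol}
Let $Y$ be a general fiber of $F_\eps+\eps^\nu L$. For $\eps$ outside a countable set, $H^j(\CC^N,Y)=0$ for $j<N-2$, and $\dim H^{N-2}(\CC^N,Y)=\dim\cE$. Here $\cE$ is a vector space of functions $\Theta$ on the walks $(z_0,\ldots,z_N)$ with colors $t_0,\ldots,t_{N-1}$, not necessarily closed. Each $\Theta\in\cE$ is given by a polynomial and has the following properties.
\begin{itemize}
\item[(1)] $\Theta$ vanishes on walks that are not closed. If it vanishes on all regular walks, then $\Theta=0$.
\item[(2)] $\Theta^2/\prod_iD(e_i)$ is locally constant on regular walks.
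\item[(3)] If $w$ is regular and $\Theta(w)\ne0$, then $L$ is constant on the regular walks near $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cO$ be the local ring of $\CC[\eps]$ at $\eps=0$. Consider polynomial forms in $z$ over $\cO$ with the differential
\[\nabla=\eps^\nu(\ud+\ud L\wedge)+\ud F_\eps\wedge.\]
Its cohomology over $\CC(\eps)$ has the same dimensions as at any value of $\eps$ that is transcendental over the field generated by the coefficients. By \cite{DS}, these are the dimensions of $H^j(\CC^N,Y)$.

This is the Koszul complex of the commuting operators $\nabla_i=\eps^\nu(\partial_i+\partial_iL)+\partial_iF_\eps$. Let $b_i=a$ for even $i$ and $b_i=b$ for odd $i$. Order monomials lexicographically with $z_{N-1}>\cdots>z_0$. By the hypothesis on $K_1$, for $1\le i\le N-2$ the operator $\nabla_i$ multiplies leading terms by $z_{i+1}^{b_{i+1}}$ times a unit of $\cO$. Hence $\cO[z]$ is free over the polynomial ring $\cO[\nabla_1,\ldots,\nabla_{N-2}]$, with a basis formed by the monomials whose degree in $z_j$ is less than $b_j$ for all $j\ge2$.

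It follows that $\cM=\cO[z]/\sum_{i=1}^{N-2}\nabla_i\cO[z]$ is free over $\cO$, and that our complex is quasi-isomorphic to the Koszul complex of $\nabla_0,\nabla_{N-1}$ on $\cM$, placed in degrees $N-2,N-1,N$. So there is no cohomology in lower degrees. In degree $N-2$ the cohomology is the joint kernel of $\nabla_0$ and $\nabla_{N-1}$, and a cocycle $\omega$ corresponds to its coefficient of $\ud z_1\wedge\cdots\wedge\ud z_{N-2}$.

This kernel is a saturated submodule of a free $\cO$-module. Its rank therefore equals the dimension of its image in
\[\cM/\eps\cM=\CC[z]/(g_1,\ldots,g_{N-2}).\]
This ring is finite and free over $\CC[z_0,z_1]$, and it is \'etale where the initial state is generic. So it is the reduced coordinate ring of $\cP$, and every component of $\cP$ dominates the $(z_0,z_1)$-plane.

Let $\theta$ lie in the image of the kernel. Then $g_0\theta=g_{N-1}\theta=0$, so $\theta$ vanishes on $\cP\setminus Z$. Treating $z_N$ as a new variable, put
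\[\Theta=\theta(z_0,\ldots,z_{N-1})\,\frac{K'(z_{N-1},z_N)-K'(z_{N-1},z_0)}{z_N-z_0},\]
and let $\cE$ be the space of these functions. If $\theta\ne0$ on a walk, then $(z_0,\ldots,z_{N-1})\in Z$, so the numerator vanishes. The second factor is then zero unless $z_N=z_0$. In that case the walk is closed and the factor is $D(e_{N-1})$.

Suppose that $\theta$ is not identically zero on some component of $\cP$. This component lies in $Z$. Solving the equations $g_i=0$ around the cycle shows that $Z$ is finite over each $(z_i,z_{i+1})$-plane. So Lemma \ref{lem-ping}(i) applies outside a bounded subset of $Z$, and the component contains a regular walk at which $\theta\ne0$. This proves (1) and the injectivity of $\theta\mapsto\Theta$.

Now let $\omega$ be a cocycle giving $\theta$, and let $w\in\Lambda_\pi$ be regular. By Lemma \ref{lem-hess}, near $w$ and for small $\eps$ we may use local coordinates consisting of the $\varphi_j,\psi_j$ and a pair $z'$ of further functions. Let $\Omega=\bigwedge_j(\ud\varphi_j\wedge\ud\psi_j)$. We have $\ud F_\eps\wedge\omega\equiv0$ modulo $\eps^\nu$. By (\ref{eq-morse}) and the exactness of the Koszul complex of a regular sequence,
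\[\omega=c(z',\eps)\,\Omega+\ud F_\eps\wedge\omega_1+\eps^\nu\omega_2\]
with holomorphic $c,\omega_1,\omega_2$. Substitute this into $\nabla\omega=0$, divide by $\eps^\nu$, put $\eps=0$ and evaluate at points of $Z$. All terms containing $\ud F_0$ disappear, leaving $(\ud c+c\,\ud L)\wedge\Omega=0$. So $c\exp(L)$ is constant on $Z$ near $w$.

On $Z$ we also have $\theta=cJ$, where the polynomial $J$ is the coefficient of $\ud z_1\wedge\cdots\wedge\ud z_{N-2}$ in $\Omega$. The formula for the Hessian gives $J^2=\pm\Delta$. Thus $c$ is a rational function on the component of $Z$ through $w$. The exponential of a non-constant polynomial function on an affine variety is not rational. So either $c=0$, or both $L$ and $c$ are constant. This proves (3), and (2) follows from Lemma \ref{lem-hess}.
\end{proof}

\subsection{An example}

Take $N=4$, $t_i=(-1)^i$, $L=0$ and $f=x^3y+xy^3$. Then
\[F_f=(z_0-z_2)(z_1-z_3)(z_0^2+z_0z_2+z_2^2+z_1^2+z_1z_3+z_3^2).\]
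The critical locus has three components, on each of which two of the factors vanish. Properties (1) and (2) alone give $\dim\cE\le3$, whereas $|\Gamma|=2$. The excess arises because the two components with $z_0=z_2$ have the same height $(0,1,0,1,0)$.

The three components meet where $z_0=z_2$, $z_1=z_3$ and $z_0^2+z_1^2=0$, that is, at walks that run back and forth along a fold. The fact that $\Theta$ is a polynomial imposes one linear relation there. We now show that in general such relations connect all regular walks of the same height.

\subsection{Study of walks near a fold}

For $\eta\in\{\pm1\}^{2n}$ put $r_j(\eta)=\eta_1+\cdots+\eta_j$. Call $\eta$ \emph{balanced} if $r_{2n}(\eta)=0$. In that case $|r(\eta)|=(|r_j(\eta)|)_j$ is a Dyck path.

\begin{lemma}\label{lem-cube}
Let $C$ be a polynomial of degree at most $n$ that vanishes at all unbalanced points of $\{\pm1\}^{2n}$, and let $h$ be a Dyck path. If $C(\eta)=0$ whenever $|r(\eta)|>h$, then $|C(\eta)|$ is constant on the set where $|r(\eta)|=h$.
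\end{lemma}

\begin{proof}
Write $C$ in multilinear form. We have $\eta_1\cdots\eta_{2n}C=(-1)^nC$, and this multiplication sends degree $j$ to degree $2n-j$. So $C$ is homogeneous of degree $n$. It is therefore annihilated by the sum of the $2n$ operators that change one sign. It is also annihilated by multiplication by $\sum\eta_j$. These two operators generate the diagonal action of $\mathfrak{sl}_2$ on $(\CC^2)^{\otimes2n}$. By the theorem of Rumer, Teller and Weyl \cite{RTW}, the invariants of this action are spanned by products of determinants along non-crossing pairings $\kappa$. That is,
\[C=\sum_\kappa c_\kappa\prod_{\{i,j\}\in\kappa}(\eta_i-\eta_j).\]
The product belonging to $\kappa$ vanishes unless $|r(\eta)|\le h_\kappa$, and it is $\pm2^n$ if $|r(\eta)|=h_\kappa$. If $c_\kappa\ne0$ for some $h_\kappa>h$, then evaluating at a maximal such path contradicts the hypothesis. So only the term with $h_\kappa=h$ survives when $|r(\eta)|=h$.
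\end{proof}

\begin{lemma}\label{lem-exchange}
Suppose that $\Theta\in\cE$ vanishes on all regular walks of height greater than $h$. Then it vanishes on all or on none of the regular walks of height $h$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to one exchange.} By property (2), the vanishing of $\Theta$ is unchanged when a regular walk is deformed. So it suffices to compare two walks of height $h$ that start at the same $2N$-generic state. Call one of them $w$, and let $i$ be the first step at which they differ. This step is ascending, since descending steps are determined by the earlier ones. The two walks leave an $N$-generic state $v$ along distinct edges $e,e'$ of the same color $t$, and neither edge cancels against the reduced form of the preceding steps.

We shall find a regular walk $w'$ of height $h$ that agrees with $w$ before step $i$, uses $e'$ in place of $e$ at step $i$, and satisfies
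\begin{equation}\label{eq-exchange}
\Theta(w)=0\iff\Theta(w')=0.
\end{equation}
Repeating this at the later steps proves the lemma.

\emph{Step 2. Moving to a fold.} For $z\ne0$, the polynomial $u\mapsto K'(z,u)$ has simple critical points with distinct critical values. Its monodromy group is transitive and generated by transpositions, so it is the full symmetric group. Hence the triples $(v,e,e')$, with $v$ an $N$-generic state and $e\ne e'$ of color $t$, form a connected smooth variety. The walk $w$ can be transported along any path in this variety, and the claim of Step 1 is unchanged.

Choose a fold $e_*=(z_*,u_*;t)$ such that $\|z_*\|>R_0$ and all but finitely many states $(z_*,\zeta)$ are $N$-generic. We may assume that $v=(z_*,\zeta)$ approaches the source of $e_*$, and that $e,e'$ are the two edges from $v$ near $e_*$. Then $w$ tends to a closed walk $w_*$ in the tree of Lemma \ref{lem-ping}(ii).

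Call a step \emph{special} if $w_*$ uses $e_*$ or $\bar e_*$ there. There are $2n$ special steps for some $n\ge1$, and their directions alternate. Between consecutive special steps, $w_*$ follows a contractible walk without folds, and so does every nearby walk.

In $w$, the portion from the first special step up to, but excluding, step $i$ is contractible. Indeed, otherwise the reduced form of the first $i$ steps would end with a special edge into $v$, whose reverse would be $e$ or $e'$. In particular, the first special step leaves from $v$.

\emph{Step 3. The nearby walks.} On the edges of color $t$ near $e_*$, choose coordinates $(z,s)$ such that $-tK'(z,u)=\zeta_0(z)+s^2$. Then $s$ is $D$ times a unit. The involution $\sigma(z,s)=(z,-s)$ exchanges the two edges with a given source. Similarly, a holomorphic involution $\tau\ne\mathrm{id}$ exchanges the two edges with a given target. Both fix the curve $s=0$ pointwise, so both have the form
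\[(z,s)\longmapsto\big(z+sA,\,-s(1+sB)\big)\]
with $A,B$ holomorphic.

Write $v=(z_*,\zeta_0(z_*)+s^2)$, and consider all walks near $w_*$ whose first special step leaves from $v$. Let $E_j$ be the $j$-th special edge if $j$ is odd, and its reverse if $j$ is even. Then $E_1=(z_*,\pm s)$. Further, $E_{j+1}$ is $E_j$ or $\tau E_j$ for odd $j$, and it is $E_j$ or $\sigma E_j$ for even $j$. Each of these $2^{2n}$ choices determines one walk, whose other edges are holomorphic functions of the $E_j$.

Label the walks $w_\eta(s)$, with $\eta\in\{\pm1\}^{2n}$, by requiring $E_1=(z_*,\eta_1s)$, and $\eta_{j+1}=-\eta_j$ exactly when $E_{j+1}=E_j$. For small $s\ne0$, the first $j$ special steps then have reduced length $|r_j(\eta)|$.

Put $s_j=(-1)^{j-1}\eta_js$. We claim that $E_j=(x_j,s_jU_j)$, where $x_j$ and $U_j$ are holomorphic functions of $(s_1,\ldots,s_j)$ that do not depend on $\eta$, and $U_j(0)=1$. This is clear for $j=1$. With $d_j=(s_j-s_{j+1})/2$, both alternatives for $E_{j+1}$ are given by the single formula
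\[E_{j+1}=\Big(x_j+d_jU_jA(E_j),\ s_{j+1}U_j\big(1+d_jU_jB(E_j)\big)\Big),\]
and the claim follows by induction.

Consequently $\Theta(w_\eta(s))$ is a single holomorphic function evaluated at $(\eta_1s,\ldots,\eta_{2n}s)$. Its coefficient of $s^n$ is therefore a polynomial $C(\eta)$ of degree at most $n$.

If $\eta$ is unbalanced, then $w_\eta(s)$ is not contractible. By Lemma \ref{lem-ping}(i) it is not closed, so $C(\eta)=0$ by property (1). If $\eta$ is balanced, then $w_\eta(s)$ is regular and $\prod_iD(e_i)$ is $s^{2n}$ times a unit. By property (2), for small $s\ne0$,
\begin{equation}\label{eq-C}
\Theta(w_\eta(s))=0\iff C(\eta)=0.
\end{equation}

\emph{Step 4. Comparison of heights.} Let $n_0$ be the height just before the first special step. Consider a time at which exactly $j\ge1$ special steps have been made, and let $n_1$ be the reduced length of the portion since the last of them. The numbers $n_0,n_1$ do not depend on $\eta$. If $r_j(\eta)\ne0$, the height at this time is $n_0+|r_j(\eta)|+n_1$. If $r_j(\eta)=0$, it is a number at most $n_0+n_1$ that does not otherwise depend on $\eta$. So the height of $w_\eta(s)$ is a strictly increasing function of $|r(\eta)|$.

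Let $w=w_\eta(s)$. By the hypothesis on $\Theta$ and (\ref{eq-C}), Lemma \ref{lem-cube} applies to the path $|r(\eta)|$. By Step 2, the partial sum of $\eta$ just before step $i$ is zero. Let $\eta'$ be obtained by changing all signs from that step on. Then $|r(\eta')|=|r(\eta)|$, so $w'=w_{\eta'}(s)$ has height $h$ and $|C(\eta')|=|C(\eta)|$. This walk agrees with $w$ before step $i$ and uses $e'$ there. Now (\ref{eq-C}) gives (\ref{eq-exchange}).
\end{proof}

\begin{lemma}\label{lem-L}
If $\pi$ is admissible and some $\Theta\in\cE$ is nonzero on every regular walk of height $h_\pi$, then $\pi\in\Gamma$.
\end{lemma}

\begin{proof}
By property (3), $L$ is locally constant on these walks. On $\Lambda_\pi$ write $L=\sum_o k_oz_o$, where $o$ runs over the vertices of the tree of $\pi$. Suppose that some $k_o\ne0$, and take such a vertex $o$ farthest from the root. It is not the root, because $z_0$ is not locally constant.

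In (I) the vertex $o$ has type $x$. So in both situations there are at least $a-1\ge2$ choices for the ascending step to $o$, with $a$ as in (\ref{eq-K}). Take two regular walks of height $h_\pi$ from a $2N$-generic state that agree outside the subtree at $o$ and give $z_o$ different values $u,u'$. Their values of $L$ differ by $k_o(u-u')$. Hence $u-u'$ is constant on an open subset of the connected variety of triples in Step 2 above, and so on all of it. But $u-u'$ is nonzero and tends to zero at a fold, a contradiction.
\end{proof}

\subsection{Conclusion}

We verify the three conditions for $F=F_\eps+\eps^\nu L$ to be good. The first is part of Lemma \ref{lem-symbol}.

For the second, list the admissible pairings as $\pi_1,\ldots,\pi_M$, in an order in which $h_{\pi_i}<h_{\pi_j}$ implies $i<j$. Let $\cE_j\subset\cE$ consist of the functions that vanish on all regular walks of height $h_{\pi_i}$ with $i>j$. Then $\cE_M=\cE$, and $\cE_0=0$ by property (1). By Lemma \ref{lem-exchange}, evaluation at one regular walk of height $h_{\pi_j}$ embeds $\cE_j/\cE_{j-1}$ in $\CC$. By Lemma \ref{lem-L}, this quotient is zero unless $\pi_j\in\Gamma$. Hence
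\[\dim H^{N-2}(\CC^N,Y)=\dim\cE\le|\Gamma|.\]

For the third, consider the exact sequence
\[0=H^{N-3}(\CC^N,Y)\to H^{N-3}(U,Y)\to H^{N-2}(\CC^N,U)\to H^{N-2}(\CC^N,Y).\]
The group $H^{N-2}(\CC^N,U)$ is the top Borel-Moore homology of $\Lambda$, and it has the classes of the $\Lambda_\pi$, $\pi\in\Gamma$, as a basis. We must show that their images in $H^{N-2}(\CC^N,Y)$ are independent.

For each $\pi\in\Gamma$ fix a regular walk $w_\pi$ of height $h_\pi$. Since $L$ vanishes on $\Lambda_\pi$, we have $F=\sum\varphi_j\tilde\psi_j$, where $\tilde\psi_j-\psi_j$ is a constant multiple of $\eps^\nu$. For small $\eps$, Lemma \ref{lem-hess} gives a point near $w_\pi$ at which the $\varphi_j,\tilde\psi_j$ vanish and form part of a coordinate system. Take $Y=F^{-1}(c)$ with $c$ small and general. Keeping the two remaining coordinates fixed, consider the disc
\[\Big\{\tilde\psi_j=\frac c{|c|}\,\overline{\varphi_j}\ \text{ for all }j,\qquad\sum_j|\varphi_j|^2\le|c|\Big\}.\]
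It has real dimension $N-2$, its boundary lies in $Y$, and it meets $\Lambda_\pi$ transversally in one point. By (\ref{eq-tri}), it misses $\Lambda_{\pi'}$ unless $h_{\pi'}\ge h_\pi$. So the intersection matrix of these discs with the spaces $\Lambda_{\pi'}$ is triangular with diagonal entries $\pm1$. The classes are therefore independent, and $H^{N-3}(U,Y)=0$. This completes the proof of Proposition \ref{prop-good}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{ALY} A. Adhikari, M. Lemm and H.-T. Yau, ``Global eigenvalue distribution of matrices defined by the skew-shift,'' arXiv:1903.11514.

\bibitem{BT} B. Babadi and V. Tarokh, ``Spectral distribution of random matrices from binary linear block codes,'' \emph{IEEE Trans. Inform. Theory}, vol. 57, 2011.

\bibitem{BT2} B. Babadi and V. Tarokh, ``Spectral distribution of product of pseudorandom matrices formed from binary block codes,'' \emph{IEEE Trans. Inform. Theory}, vol. 59, 2013.

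\bibitem{BS} Z. Bai and J. W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.

\bibitem{BP} S. Bullett and C. Penrose, ``Mating quadratic maps with the modular group,'' \emph{Invent. Math.}, vol. 115, 1994.

\bibitem{Chan} C. H. Chan, ``Comment on `Symmetric pseudo-random matrices','' arXiv:2609.30689.

\bibitem{CTX} C. H. Chan, V. Tarokh and M. Xiong, ``Convergence rate of empirical spectral distribution of random matrices from linear codes,'' arXiv:1902.08428.

\bibitem{CL} C. Chen and Y. Li, ``Linking effective Ratner equidistribution to the semicircle law for skew-shift matrices,'' arXiv:2607.01655.

\bibitem{SGA} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math., vol. 569, Springer, 1977.

\bibitem{Del} P. Deligne, ``La conjecture de Weil. II,'' \emph{Publ. Math. IH\'ES}, vol. 52, pp. 137--252, 1980.

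\bibitem{DS} A. Dimca and M. Saito, ``On the cohomology of a general fiber of a polynomial map,'' \emph{Compositio Math.}, vol. 85, pp. 299--309, 1993.

\bibitem{Eli} B. Elias, ``The two-color Soergel calculus,'' \emph{Compositio Math.}, vol. 152, 2016.

\bibitem{FFKW} A. Forey, J. Fres\'an, E. Kowalski and Y. Wigderson, ``Spectrally indistinguishable pseudorandom graphs,'' arXiv:2511.21351.

\bibitem{JLX} D. Jiang, S. Liu and P. Xi, ``High-dimensional sample covariance matrices from Kloosterman sums: a Mar\v cenko-Pastur limit,'' arXiv:2612.01584.

\bibitem{Katz} N. M. Katz, \emph{Sommes exponentielles}, Ast\'erisque, vol. 79, 1980.

\bibitem{Kun} D. Kunisky, ``Spectral pseudorandomness and the road to improved clique number bounds for Paley graphs,'' arXiv:2303.16475.

\bibitem{RTW} G. Rumer, E. Teller and H. Weyl, ``Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten,'' \emph{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.}, 1932.

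\bibitem{Sab} C. Sabbah, ``On a twisted de Rham complex,'' \emph{Tohoku Math. J.}, vol. 51, pp. 125--140, 1999.

\bibitem{SXT} I. Soloveychik, Y. Xiang and V. Tarokh, ``Symmetric pseudo-random matrices,'' arXiv:1702.04086.

\bibitem{WLZ} R. Wang, L. C. Lau and H. Zhou, ``Derandomizing matrix concentration inequalities from free probability,'' arXiv:2601.08111.

\bibitem{XX} J. Xia and M. Xiong, ``On a question of Babadi and Tarokh,'' arXiv:1307.3741.

\end{thebibliography}

\end{document}
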